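\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction}{Reduction rule}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\medskip}

\title{Weighted Edge Clique Partition by Listing All Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weighted Edge Clique Partition (WECP) problem asks for at most $k$ cliques that cover each edge of an $n$-vertex graph as many times as its weight prescribes. Feldmann, Issac and Rai (2020) solved it in $2^{O(k^{3/2}w^{1/2}\log(k/w))}+O(n^2\log n)$ time when the weights are at most $w$. We give a short, self-contained proof of their theorem, with a slightly better bound. After deleting surplus twins, we run the naive algorithm that inserts the vertices one at a time and keeps every solution. This is fast because no graph has many solutions. Once single-vertex cliques are forbidden, a solution is determined by the first row basis of its incidence matrix, even if we forget which vertices the basis rows belong to.
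\end{abstract}

\section{Introduction}

Splitting the edges of a graph into few cliques is a classical task in combinatorics. Its algorithmic form is the following.

\defproblem{ECP (Edge Clique Partition)}{an $n$-vertex graph $G$ and an integer $k\ge 1$}{at most $k$ cliques such that every edge lies in exactly one of them, or NO if there are none}

The problem is NP-hard~\cite{MWW}. Mujuni and Rosamond~\cite{MR} proved it fixed-parameter tractable in $k$ by means of a kernel with $k^2$ vertices, and Issac~\cite{Issac} obtained a runtime of $2^{O(k^2)}n^{O(1)}$. Feldmann, Issac and Rai~\cite{FIR} then brought the exponent below $k^2$. Our aim is a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1]{FIR}}]\label{thm:ecp}
ECP can be solved in $k^{k^{3/2}+O(k)}+O(n^2\log n)$ time.
\end{theorem}

They derive it from an algorithm for the weighted problem, and so do we.

\defproblem{WECP (Weighted Edge Clique Partition)}{an $n$-vertex graph $G$ with positive integer edge weights, and an integer $k\ge 1$}{a multiset of at most $k$ cliques such that the number of cliques containing an edge equals its weight, or NO if there is none}

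Let $w$ be an upper bound on the weights. An edge heavier than $k$ makes the answer NO, so we assume $1\le w\le k$ throughout. The first step in~\cite{FIR} is a compression into an annotated variant of WECP. We stay within WECP and only delete vertices.

\begin{theorem}\label{thm:kernel}
In $O(n^2\log n)$ time one can either correctly answer NO, or find an induced subgraph of $G$ with at most $4^k$ vertices that has a solution if and only if $G$ has one. A solution for the subgraph can be turned into one for $G$ in $O(n^2\log n)$ time.
\end{theorem}

To state the main theorem, put
\[
F(k,w):=\bigl(e\sqrt{k/w}\bigr)^{k^{3/2}w^{1/2}+k}.
\]

\begin{theorem}\label{thm:algo}
WECP with weights at most $w$ can be solved in $O\bigl(F(k,w)\,k\,2^{5k}+n^2\log n\bigr)$ time. For $k/w\ge e^2$ this is at most
\begin{equation}\label{eq:short}
(k/w)^{k^{3/2}w^{1/2}+O(k)}+O(n^2\log n).
\end{equation}
\end{theorem}

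Expression~\eqref{eq:short} is the bound of~\cite[Theorem 3]{FIR}, where it is written as a power of $2e$. The analysis there establishes our first bound with $2e$ in place of $e$ and a further factor $k$, which gives~\eqref{eq:short} for $k/w\ge 4e^2$. Thus Theorem~\ref{thm:algo} is at least as strong for all $k$ and $w$. The short form needs some proviso, as at $w=k$ it would solve ECP in polynomial time. Remark~\ref{rem:large} shows that it holds for every $w$ if its base is read as $\max\{2,k/w\}$.

\subsection{Our techniques}

The algorithm of~\cite{FIR} enumerates candidates for a row basis of the vertex--clique incidence matrix. For each candidate it must discover which vertices own the basis rows. It does so by repeatedly attempting a greedy completion and placing the next basis row where the attempt fails. Five claims about the states of this process show that some run succeeds.

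We dispense with this procedure. Our algorithm uses no linear algebra, and it is correct simply because it discards no solution. What remains to be proved is a statement about graphs.

\begin{theorem}\label{thm:count}
Whatever its number of vertices, a WECP instance with weights at most $w$ has at most $F(k,w)$ solutions in which every clique has at least two vertices.
\end{theorem}

The reason is that two such solutions cannot first differ in a row that depends linearly on the earlier rows (Lemma~\ref{lem:first}). So the positions of the basis rows need be neither guessed nor found. The size condition is essential, since a spare single-vertex clique could be placed on any of the $n$ vertices.

The kernel in Section~\ref{sec:kernel} only serves to make the runtime additive. By keeping $2^k$ twins rather than one representative, we avoid the vertex annotations and matrix wildcards of~\cite{FIR}, along with the lemmas on the structure of twin classes.

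\subsection{Related results}

The use of a row basis goes back to Chandran, Issac and Karrenbauer~\cite{CIK}. From~\cite{FIR} we take the pigeonhole argument on twins, and the idea of counting bases through their number of ones. The latter rests on the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, which we reproduce. Identity~\eqref{eq:same} below is also a version of a calculation in~\cite{FIR}. The step we add turns this identity into a uniqueness statement. We have not seen Lemma~\ref{lem:first} or Theorem~\ref{thm:count} elsewhere.

Cooley et al.~\cite{Cooley} extended basis guessing to cliques that carry weights. Jain, Mizutani and Sullivan~\cite{JMS}, who also disregard single-vertex cliques, shrank the annotated kernel to $k2^k$ vertices and pruned the same search. Ullah~\cite{Ullah} grows cliques edge by edge and solves WECP in $2^{\beta k\log k}n^{O(1)}$ time, where $\beta$ is the clique number. Our proofs rely on none of these results.

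\subsection{Preliminaries}

Let $V(G)=[n]=\{1,\dots,n\}$. Let $A$ be the weighted adjacency matrix, with zeros on the diagonal and at non-edges. We write $B_u$ for row $u$ of a matrix $B$. Linear algebra is over the reals.

A clique with fewer than two vertices covers no edge and can be dropped. From now on, a \emph{solution} is therefore a multiset of at most $k$ vertex sets, each of size at least two, such that every pair $u\ne v$ lies in exactly $A_{u,v}$ of them. These sets are automatically cliques. A solution for $G$ \emph{restricts} to one for $G-v$: remove $v$ from all cliques and drop those that become single vertices.

Write the incidence vectors of the cliques of a solution as columns, in any order, and pad with zero columns. This gives a matrix $B\in\{0,1\}^{n\times k}$ such that
\begin{enumerate}
\item[(a)] $B_u\cdot B_v=A_{u,v}$ for all $u\ne v$, and
\item[(b)] no column contains exactly one $1$.
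\end{enumerate}
We call any binary $n\times k$ matrix satisfying (a) and (b) a \emph{solution matrix}. Different solutions give different solution matrices.

\section{Kernel}\label{sec:kernel}

For $d\in[w]$, call distinct vertices $u,v$ \emph{$d$-twins} if their rows in $A+dI$ are equal. This means that $A_{u,v}=d$ and $A_{u,x}=A_{v,x}$ for all $x\notin\{u,v\}$. Two $d$-twins remain $d$-twins when other vertices are deleted.

\begin{reduction}\label{rule}
If, for some $d\in[w]$, a vertex $v$ has at least $2^k$ $d$-twins, delete $v$.
\end{reduction}

\begin{lemma}\label{lem:safe}
In the situation of the rule, $G$ has a solution if and only if $G-v$ has one.
\end{lemma}

\begin{proof}
A solution for $G$ restricts to $G-v$. Conversely, take a solution for $G-v$. The $d$-twins of $v$ are pairwise adjacent, so each lies in a nonempty collection of cliques. There are fewer than $2^k$ such collections, so two of the twins, $u$ and $u'$, lie in exactly the same cliques. Add $v$ to these cliques. For $x\notin\{u,v\}$, the pair $vx$ is now covered as often as $ux$, that is, $A_{u,x}=A_{v,x}$ times. The pair $vu$ is covered as often as $u'u$, that is, $d=A_{v,u}$ times.
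\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We may assume $n>4^k$, so that $w\le k<\log_2 n$. Delete the isolated vertices. Then, for $d=1,\dots,w$, radix sort the rows of $A+dI$ for the current graph, and use Reduction rule~\ref{rule} to cut each class of equal rows down to at most $2^k$ vertices. Each of the $w$ rounds takes $O(n^2)$ time.

Suppose that $G$ has a solution, and group its non-isolated vertices by the collection of cliques containing them. There are fewer than $2^k$ groups. Any two vertices in a group defined by $d$ cliques are $d$-twins, so at most $2^k$ vertices of each group survive. Hence we may answer NO if more than $4^k$ vertices remain.

To extend a solution, undo the deletions in reverse order as in Lemma~\ref{lem:safe}. Each time, $u$ and $u'$ are found among $2^k$ twins in $O(k4^k)=O(n\log n)$ steps.
\end{proof}

\section{Algorithm}

Let $G_i$ be the subgraph induced by $[i]$. Algorithm~\ref{alg} builds the list $\calS_i$ of all solutions for $G_i$. It tries every way of adding vertex $i$ to existing cliques, and covers what is still missing by two-vertex cliques.

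\begin{algorithm}[ht]
\caption{Listing all solutions of WECP}\label{alg}
\DontPrintSemicolon
$\calS_0\leftarrow$ the list containing only the empty multiset\;
\For{$i=1,\dots,n$}{
  $\calS_i\leftarrow$ the empty list\;
  \ForEach{$\calC\in\calS_{i-1}$ and each sub-multiset $\calD$ of $\calC$}{
    $r_u\leftarrow A_{u,i}-(\text{number of cliques of $\calD$ containing $u$})$, for all $u<i$\;
    \If{all $r_u\ge 0$ and $|\calC|+\sum_u r_u\le k$}{
      append to $\calS_i$ the multiset obtained from $\calC$ by inserting $i$ into the cliques of $\calD$ and adding $r_u$ copies of $\{u,i\}$ for each $u<i$\;
    }
  }
}
\Return $\calS_n$\;
\end{algorithm}

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:correct}
The list $\calS_i$ consists of the solutions for $G_i$, each appearing once.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. By construction, everything appended to $\calS_i$ is a solution for $G_i$. Conversely, a solution for $G_i$ arises from exactly one pair $(\calC,\calD)$. Here $\calC$ is its restriction to $G_{i-1}$, and $\calD$ consists of its cliques of size at least three that contain $i$, with $i$ removed.
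\end{proof}

\subsection{Runtime analysis}

We have to bound the lengths of the lists. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:first}
Let $B\ne B'$ be solution matrices of the same instance, and let $v$ be the first row in which they differ. Then $B_v$ is not a linear combination of $B_1,\dots,B_{v-1}$.
\end{lemma}

\begin{proof}
Suppose it is. For every $u\in[n]$ and every $s<v$ we have $B'_u\cdot B_s=B_u\cdot B_s$. Indeed, if $u<v$ then $B'_u=B_u$, and if $u\ge v$ then both sides equal $A_{u,s}$ by (a), because $B_s=B'_s$. Taking the linear combination that produces $B_v$, we get
\begin{equation}\label{eq:same}
B'_u\cdot B_v=B_u\cdot B_v\qquad\text{for all }u\in[n].
\end{equation}
For $u=v$, this says that $B'_v$ has a $1$ wherever $B_v$ does. As the two rows differ, $B'_v$ has an additional $1$ in some column. By (b), that column of $B'$ has another $1$, in a row $u\ne v$. But then
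\[
A_{u,v}=B'_u\cdot B'_v>B'_u\cdot B_v=B_u\cdot B_v=A_{u,v},
\]
a contradiction.
\end{proof}

Next comes the standard count of possible bases.

\begin{lemma}\label{lem:bases}
At most $F(k,w)$ matrices $P\in\{0,1\}^{k\times k}$ satisfy $P_s\cdot P_t\le w$ for all $s\ne t$.
\end{lemma}

\begin{proof}
Let such a matrix have $m$ ones and column sums $c_1,\dots,c_k$. By the Cauchy--Schwarz inequality,
\[
\frac{m^2}{k}\le\sum_j c_j^2=\sum_{s,t}P_s\cdot P_t\le m+k^2w.
\]
Thus $m(m-k)\le k^3w$, and so $m\le M:=k^{3/2}w^{1/2}+k$. Put $z:=\sqrt{w/k}\le 1$ and note that $zk^2\le M$. The number of matrices is at most
\[
\sum_{m\le M}\binom{k^2}{m}\le z^{-M}(1+z)^{k^2}\le z^{-M}e^{zk^2}\le (e/z)^M=F(k,w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
From a solution matrix $B$, delete every row that is a linear combination of the rows above it. The surviving rows are independent, so there are at most $k$ of them. Append zero rows to obtain a $k\times k$ matrix $P(B)$. By (a), it is one of the matrices counted in Lemma~\ref{lem:bases}.

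Now let $B\ne B'$ be solution matrices that first differ in row $v$. Above row $v$, the same rows survive in both. By Lemma~\ref{lem:first}, applied also with $B$ and $B'$ exchanged, row $v$ survives in both. So the distinct vectors $B_v$ and $B'_v$ occupy the same position in $P(B)$ and $P(B')$. Hence the map $B\mapsto P(B)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:algo} and~\ref{thm:ecp}]
By Lemma~\ref{lem:correct} and Theorem~\ref{thm:count} applied to $G_i$, every list $\calS_i$ has at most $F(k,w)$ entries. An entry has at most $2^k$ sub-multisets, each handled in $O(kn)$ time. So Algorithm~\ref{alg} takes $O(F(k,w)\,k\,2^k n^2)$ time. We run it on the subgraph given by Theorem~\ref{thm:kernel}, which has at most $4^k$ vertices. If the final list is empty we answer NO, and otherwise we extend one of its entries to $G$. The total time is $O(F(k,w)\,k\,2^{5k}+n^2\log n)$.

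If $k/w\ge e^2$, then $e\sqrt{k/w}\le k/w$ and $k\,2^{5k}\le(k/w)^{O(k)}$, which gives~\eqref{eq:short}. Theorem~\ref{thm:ecp} is the case $w=1$, where for $k<e^2$ the first term of the runtime is a constant.
\end{proof}

This completes the proof. The next two remarks are supplements to it.

\begin{remark}[Large weights]\label{rem:large}
Lemma~\ref{lem:first} also shows that there are at most $2^{k(k+1)/2}$ solutions. More generally, a family of solution matrices sharing an initial block of rows of rank $\rho$ has at most $2^{1+2+\dots+(k-\rho)}$ members. To see this, suppose it has at least two, and take the common block as long as possible, which can only increase $\rho$. By (a), the next row satisfies $\rho$ independent linear equations, so it takes at most $2^{k-\rho}$ binary values. By Lemma~\ref{lem:first}, each value that occurs raises the rank, and downward induction on $\rho$ applies.

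The runtime is therefore also at most $2^{k^2/2+O(k)}+O(n^2\log n)$. For $1\le k/w\le 16$ we have $\sqrt{w/k}\,\log_2\max\{2,k/w\}\ge 1/2$, as one sees by splitting at $k/w=4$. Hence~\eqref{eq:short}, with base $\max\{2,k/w\}$, holds for all $w\le k$.
\end{remark}

\begin{remark}[Annotations]
The kernel of~\cite[Theorem 2]{FIR} also accepts instances in which some vertices must lie in a prescribed positive number of cliques, with single-vertex cliques allowed. Section~\ref{sec:kernel} covers these too. Keep the isolated annotated vertices, and in round $d$ ignore the vertices whose prescribed number is not $d$. The vertex reinserted in Lemma~\ref{lem:safe} lies in exactly $d$ cliques, as required. No vertex of a group defined by $d$ cliques is ignored in round $d$, so the bound $4^k$ is unchanged.
\end{remark}

\section{Conclusion and Open Problems}

We have seen that the runtime of~\cite{FIR} is achieved by listing all solutions of a kernel, one vertex at a time. Any improvement of Theorem~\ref{thm:count} would speed up Algorithm~\ref{alg} without changing it. This suggests two questions.

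\begin{itemize}
\item How many partitions into at most $k$ cliques can an unweighted graph have? Theorem~\ref{thm:count} gives $2^{O(k^{3/2}\log k)}$. In the other direction, each Latin square of order $N$ gives a partition of $K_{N,N,N}$ into $k=N^2$ triangles, and there are at least $1!\,2!\cdots N!=2^{\Omega(k\log k)}$ such squares~\cite{Hall}.
\item Is there an equally short argument for cliques that carry weights, as in~\cite{Cooley}?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{CIK} L.~S. Chandran, D.~Issac and A.~Karrenbauer. On the parameterized complexity of biclique cover and partition. In \emph{IPEC 2016}, LIPIcs 63.

\bibitem{Cooley} M.~Cooley, C.~S. Greene, D.~Issac, M.~Pividori and B.~D. Sullivan. Parameterized algorithms for identifying gene co-expression modules via weighted clique decomposition. arXiv:2106.00657, 2021.

\bibitem{FIR} A.~E. Feldmann, D.~Issac and A.~Rai. Fixed-parameter tractability of the weighted edge clique partition problem. In \emph{IPEC 2020}, LIPIcs 180, 17:1--17:16. Theorem numbers refer to the preprint arXiv:2002.07761.

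\bibitem{Hall} M.~Hall, Jr. Distinct representatives of subsets. \emph{Bull. Amer. Math. Soc.} 54:922--926, 1948.

\bibitem{Issac} D.~Issac. \emph{On some covering, partition and connectivity problems in graphs}. PhD thesis, Saarland University, 2019.

\bibitem{JMS} S.~Jain, Y.~Mizutani and B.~Sullivan. Faster decomposition of weighted graphs into cliques using Fisher's inequality. arXiv:2206.07286, 2022.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3:50--57, 1954.

\bibitem{MWW} S.~Ma, W.~D. Wallis and J.~Wu. The complexity of the clique partition number problem. \emph{Congressus Numerantium}, 1988.

\bibitem{MR} E.~Mujuni and F.~Rosamond. Parameterized complexity of the clique partition problem. In \emph{CATS 2008}, CRPIT 77, 75--78.

\bibitem{Ullah} A.~Ullah. Computing clique cover with structural parameterization. arXiv:2208.12438, 2022.

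\end{thebibliography}

\end{document}
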